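\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Harnack graphs glued along arbitrary sets]{Heat kernel estimates on Harnack graphs glued along arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many graphs satisfying the parabolic Harnack inequality, glued along arbitrary sets of vertices with compatible weights and distances. For every such gluing we bound the heat kernel from above in terms of the volumes of the pieces and the probabilities of hitting them. The matching lower bound holds if and only if a walk started in a piece spends, on average, a positive fraction of its time there. When the pieces share one spine, this is equivalent to an explicit condition on volumes. No transience, uniformity or book-like hypothesis is needed. The estimates are sharp for copies of $\Z^d$ glued along any sets, and for $\Z^4$, $\Z^5$ and $\Z^6$ glued along two different axes.
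\end{abstract}

\maketitle

\section{Introduction}

This article concerns the random walk on a graph $\Gamma$ assembled from pieces (``pages'') $\Gamma_1,\dots,\Gamma_l$, each satisfying the parabolic Harnack inequality. Dautenhahn and Saloff-Coste \cite[Theorem 4.1]{DS3} proved two-sided heat kernel estimates when $\Gamma$ is book-like, meaning that every gluing vertex is close to every page, and the pages are uniform and uniformly $S$-transient. Their formula is stated for faster than quadratic volume growth. We remove all of these hypotheses from the upper bound. In the lower bound we replace them by a condition that is both necessary and sufficient.

A good example to start with is the ``cross'', left open in \cite{DS2,DS3}. Glue $\Z^4$ to $\Z^5$ along the $x_1$-axis and $\Z^5$ to $\Z^6$ along the $x_2$-axis, with the lazy simple random walk on each lattice. Let $|x|$, $|x|_1$, $|x|_2$ be one plus the distance from $x$ to the origin, the first gluing axis and the second gluing axis. Define $h_4,h_5,h_6$ by
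\begin{equation}\label{table}
\begin{array}{c|ccc}
 & h_4(x) & h_5(x) & h_6(x)\\ \hline
x\in\Z^4 & 1 & |x|_1^{-1} & |x|^{-2}\\
x\in\Z^5 & |x|_1^{-2} & 1 & |x|_2^{-2}\\
x\in\Z^6 & |x|^{-4}+|x|^{-2}|x|_2^{-3} & |x|_2^{-3} & 1
\end{array}
\end{equation}
Corollary \ref{cor:cross} shows that for all $x,y$ and $n\ge\max\{1,d(x,y)\}$,
\begin{equation}\label{cross}
p_n(x,y)\approx\sum_{i=4}^6\frac{h_i(x)h_i(y)}{n^{i/2}}\exp\Big(-\frac{(d(x,y)+d(x,\Z^i))^2}{cn}\Big),
\end{equation}
with different constants in the upper and lower bounds. For instance, if $x$ is on the second axis and $|x|\le\sqrt n$, then $p_n(x,x)\approx n^{-5/2}+|x|^{-4}n^{-2}$.

The general estimate also has one term for each page. Let $H_i(x,r)$ be the probability that the walk from $x$ visits $\Gamma_i$ before leaving $B(x,r)$, and let $V_i$ be the volume function of $\Gamma_i$. The estimate is
\begin{equation}\label{general}
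p_n(x,y)\approx\sup_{r\ge\sqrt n+d(x,y)}\exp\Big(-\frac{r^2}{cn}\Big)\sum_{i=1}^l\frac{H_i(x,r)H_i(y,r)}{V_i(x,r)}.
\end{equation}
We assume only that the pages are Harnack and that the gluing changes their weights and distances by bounded factors, and we prove the following.
\begin{itemize}
\item The upper bound in (\ref{general}) always holds. The lower bound holds exactly when $\Gamma$ is \emph{retaining}: a walk started in a page spends, on average, at least $\varepsilon n$ of its first $n$ steps there (Theorem \ref{thm:main}).
\item If all pages are glued along the same set, retention is equivalent to a condition involving only volumes and distances (Theorem \ref{thm:book}). For lattices it says that the dimensions are all equal or the spine is thin, in the sense of a bounded Wiener-type sum, in the smallest lattice (Corollary \ref{cor:lattice}).
\item For an arbitrary gluing pattern, a volume condition on pairs of pages implies retention, and it is necessary if retention is to survive shrinking the gluing sets (Theorem \ref{thm:balanced}). Under this condition the $H_i$ can be computed from volumes and distances (Theorem \ref{thm:recursion}).
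\end{itemize}
For gluings that are not retaining we do not obtain a matching lower bound. Example \ref{ex:unstable} shows that no formula in terms of coarse volumes and distances can cover them all: adding diagonals to one page can change the power of $n$.

Estimates combining volumes with hitting probabilities go back to Grigor'yan and Saloff-Coste \cite{GS}, who glued manifolds along a compact set. Parabolic ends are treated in \cite{GIS}, and spaces of varying dimension in \cite{CL,Ooi}. These works include non-retaining cases with compact gluing sets, which our lower bound does not cover. For non-compact gluing sets, Grigor'yan and Ishiwata \cite{GI} handled two copies of $\mathbb R^n$ joined along a surface of revolution. The closest work is \cite{DS3}, which builds on the hitting estimates of \cite{DS1} and the glued Faber--Krahn inequalities of \cite{DS2}. As noted in \cite{DS2}, those inequalities alone are not sharp on graphs that are not book-like. We apply such an inequality only to a well-chosen part of each path. Our volume criteria rest on a bound for a Neumann series. It is modelled on the theorem of Frazier, Nazarov and Verbitsky \cite{FNV} for quasi-metric kernels, but needs its own proof because the Green function of a glued graph need not be quasi-metric.

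Section \ref{sec:setup} fixes notation and hypotheses. Section \ref{sec:gluing} contains the gluing lemmas, and Section \ref{sec:main} the main theorem. Section \ref{sec:criteria} proves the volume criteria. Section \ref{sec:cross} treats the cross, and Section \ref{sec:examples} gives further examples.

\section{Notation and Set-up}\label{sec:setup}

\subsection{Random walks on graphs}

A weighted graph $(\Gamma,\pi,\mu)$ has vertex weights $\pi>0$ and symmetric edge weights $\mu$. Weights are always controlled and uniformly lazy: for some $c>0$, we have $\mu_{xy}\ge c\pi(x)$ whenever $x\sim y$, and $\sum_y\mu_{xy}\le(1-c)\pi(x)$. The walk $(X_n)$ jumps from $x$ to $y$ with probability $\mu_{xy}/\pi(x)$ and otherwise stays put. Its Markov operator is $P$, its heat kernel is $p_n(x,y)=\bP^x(X_n=y)/\pi(y)$, and its energy is
\[
\cE(f)=\cE(f,f)=\sum_{\{x,y\}}\mu_{xy}(f(x)-f(y))^2 .
\]
The exit time from a set $\Omega$ is $\zeta_\Omega$, and $P_\Omega$, $p^\Omega_n$ refer to the walk killed at that time. The resolvent $G_{\lambda,\Omega}=(\lambda+I-P_\Omega)^{-1}$ has kernel $\sum_{n\ge0}(1+\lambda)^{-n-1}p_n^\Omega$. We omit $\lambda$ when it is $0$ and $\Omega$ when it is $\Gamma$. Kernels act on measures by $G\sigma(x)=\sum_yG(x,y)\sigma(y)$, and on functions $f$ through the measure $f\pi$. Unlabelled norms and inner products are those of $L^2(\pi)$.

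A connected graph is \emph{Harnack} if it satisfies the parabolic Harnack inequality. By Delmotte's theorem \cite{De}, this is equivalent to volume doubling together with the scale-invariant Poincar\'e inequality on balls.

\subsection{Glued graphs}

The pages $(\Gamma_i,\pi_i,\mu^i)$, $1\le i\le l$, are infinite connected weighted graphs with graph distances $d_i$. Their vertex sets may overlap in any way. The glued graph is $\Gamma=\bigcup_i\Gamma_i$, with $\pi=\sum_i\pi_i$ and $\mu=\sum_i\mu^i$. We take $\Gamma$ to be connected, with graph distance $d$ and closed balls $B(x,r)$. Our standing assumptions are:
\begin{enumerate}
\item[(G1)] Each page is Harnack.
\item[(G2)] For some $L\ge1$, we have $\pi\le L\pi_i$ on $\Gamma_i$ and $d_i\le Ld$ on $\Gamma_i\times\Gamma_i$.
\end{enumerate}
We call $\Gamma$ a \emph{book with spine $S$} if $l\ge2$ and $\Gamma_i\cap\Gamma_j=S$ for all $i\ne j$.

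A superscript $i$ refers to the page $\Gamma_i$ on its own. A superscript $(i)$ refers to the gluing $\Gamma^{(i)}$ of the other pages. This graph may be disconnected, and we keep the metric $d$ on it. All lemmas below, and Theorems \ref{thm:balanced}(1) and \ref{thm:recursion}, apply to such subgluings. Their proofs use only that $d$ is a metric satisfying (G2) in which edges have length one.

Let $V_i(x,r)$ be the $\pi_i$-volume of the $d_i$-ball of radius $r$ about a point of $\Gamma_i$ nearest to $x$. It matters only when $d(x,\Gamma_i)\le Cr$. In that case, multiplying $r$ by a constant or moving $x$ by $O(r)$ changes it by a bounded factor, and $\pi(\Gamma_i\cap B(x,r))\le CV_i(x,r)$.

An infinite Harnack graph satisfies a relative Faber--Krahn inequality \cite{CG}, and hence a local Sobolev inequality \cite{BCLS}. Thus there is $D>2$ such that, if $r\ge1$, $B(o,r)$ meets $\Gamma_i$, and $g$ is supported in $B(o,r)$, then
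\begin{equation}\label{sobolev}
\|g\|^2_{L^{2D/(D-2)}(\pi_i)}\le Cr^2V_i(o,r)^{-2/D}\cE^i(g).
\end{equation}
In particular $\pi(x)\ge cr^{-D}V_i(o,r)$ for $x\in\Gamma_i\cap B(o,r)$. Finally, set $\tau_i=\min\{n\ge0:X_n\in\Gamma_i\}$ and
\[
H_i^\Omega(x)=\bP^x(\tau_i<\zeta_\Omega),\qquad H_i(x,r)=H_i^{B(x,r)}(x).
\]

\subsection{Key hypotheses}

\begin{definition}[Retaining]\label{def:ret}
The graph $\Gamma$ is \emph{retaining} if there is $\varepsilon>0$ such that
\[
\sum_{k=0}^{n-1}\bP^x(X_k\in\Gamma_i)\ge\varepsilon n\qquad\text{for all } i,\ x\in\Gamma_i,\ n\ge1 .
\]
\end{definition}

Sums over $s$ always run over the dyadic numbers $1,2,4,\dots$. For a non-negative measure $\sigma$ on $\Gamma_i$ and $r\ge1$, put
\[
U_i^r\sigma(x)=\sum_{s\le r}\frac{s^2\,\sigma(B(x,s))}{V_i(x,s)},\qquad
\|\sigma\|_{i,r}=\sup_{x\in\operatorname{supp}\sigma}U_i^r\sigma(x).
\]

\begin{definition}[Thin, balanced]
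A set $S\subset\Gamma_i$ is \emph{thin in $\Gamma_i$} if $\sup_r\|\one_S\pi\|_{i,r}<\infty$. The graph $\Gamma$ is \emph{balanced} if there is $A$ such that $\|\sigma\|_{i,r}\le A\|\sigma\|_{j,r}$ for all $i,j$, all $r\ge1$ and all measures $\sigma$ on $\Gamma_i\cap\Gamma_j$.
\end{definition}

\begin{remark}\label{rem:bal}
The inequality for a pair $i,j$ holds if $V_i(v,r)\approx V_j(v,r)$ for $v\in\Gamma_i\cap\Gamma_j$, whatever this set is. It also holds if $\Gamma_i\cap\Gamma_j$ is thin in both pages, for then both sides are comparable to $\sup\sigma/\pi$. Different pairs may be of different types.
\end{remark}

The constants $c,C,K$ may change from line to line. They depend only on $l$ and on the constants in the hypotheses in force.

\section{Gluing heat kernels}\label{sec:gluing}

\subsection{Estimates valid for every gluing}

\begin{lemma}\label{lem:occ}
Let $B=B(o,r)$, $r\ge1$, and $E\subset\Gamma_i\cap B$. Then
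\[
G_B\one_E\le Cr^2\big(\pi(E)/V_i(o,r)\big)^{2/D}.
\]
Consequently $\bE^x\zeta_B\le Cr^2$, $\|G_B\|\le Cr^2$ and $\|P_B\|\le1-c/r^2$.
\end{lemma}

\begin{proof}
For $g=G_B(x,\cdot)$ we have $\cE(g\wedge t)\le\cE(g,g\wedge t)\le t$. By (\ref{sobolev}),
\[
\pi_i(g\ge t)\le\big(Cr^2V_i(o,r)^{-2/D}/t\big)^{D/(D-2)}.
\]
Integrating $\min\{\pi_i(E),\pi_i(g\ge t)\}$ over $t$ gives the first claim. Summing over the pages gives $G_B1\le Cr^2$. The norm bounds follow because the kernels are symmetric and non-negative.
\end{proof}

The graph $\Gamma$ need not be doubling, so the next estimate requires an argument. We use Stampacchia's truncation method, one page at a time.

\begin{lemma}\label{lem:exit}
For all $x$, $n\ge1$ and $R>0$, $\ \bP^x\big(\max_{k\le n}d(x,X_k)\ge R\big)\le Ce^{-cR^2/n}$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$, $r\ge1$, $\lambda=K/r^2$ and $f(y)=\bE^y(1+\lambda)^{-\zeta_B}$. We first show that $f(x)\le1/2$ if $K$ is large.

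For $t\ge0$ let $g=(f-\phi-t)_+$, where $\phi=d(x,\cdot)/r$. This function is supported in $B$. Put $a_j(t)=\pi_j(g>0)$ and $a=\sum_ja_j$. Testing $(\lambda+I-P)f=0$ against $g$ gives
\[
\cE(g)+\lambda\|g\|^2\le|\cE(\phi,g)|\le\big(\cE(g)\,a(t)/r^2\big)^{1/2},
\]
so $\cE(g)+\lambda\|g\|^2\le a(t)/r^2$. Write $V_j=V_j(x,r)$. By the Chebyshev and H\"older inequalities and (\ref{sobolev}), for every $\eta>0$,
\begin{equation}\label{stamp}
a(t+\eta)\le\frac{a(t)}{K\eta^2},\qquad a_j(t+\eta)\le\frac{Ca(t)}{\eta^2}\Big(\frac{a(t)}{V_j}\Big)^{2/D}.
\end{equation}
Number the pages meeting $B$ so that $V_1\le V_2\le\cdots$, and set $V_0=0$. Choose $C_0$ with $\sum_{j\le m}\pi_j(B)\le C_0V_m$ for all $m$, and let $\eta=1/(6l)$. We claim that
\[
a(t)\le2C_0V_m\quad\Longrightarrow\quad a(t+3\eta)\le2C_0V_{m-1}.
\]
Suppose not, and let $t_k=t+(3-2^{1-k})\eta$ and $y_k=a(t_k)/V_m$. At least half of each $a(t_k)$ comes from the pages $j\ge m$. Thus (\ref{stamp}) gives $y_0\le C/K$ and $y_{k+1}\le C4^ky_k^{1+2/D}$. For $K$ large this forces $y_k\to0$, contradicting $a(t+3\eta)>0$. Applying the claim at most $l$ times, starting from $t=0$, gives $a(1/2)=0$. Hence $f(x)\le1/2$.

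To travel a distance $R$, the walk must make at least $\lfloor R/2r\rfloor$ successive exits from balls of radius $r$. The probability in the statement is therefore at most $(1+K/r^2)^n2^{-\lfloor R/2r\rfloor}$. If $R\le n$, take $r=8Kn/R$. If $R>n$, the probability is zero.
\end{proof}

The following lemma is the source of all our upper bounds.

\begin{lemma}\label{lem:upper}
Let $x,y\in\Omega\subset B(o,r)$, $r\ge1$, $n\ge1$, $\delta\ge0$, and $q_j(z)=\bP^z(\tau_j\le n,\ \tau_j<\zeta_\Omega)$. The paths of diameter at least $\delta$ contribute to $p_n^\Omega(x,y)$ at most
\[
C\Big(\frac{r^2}{n}\Big)^{D/2}e^{-c\delta^2/n}\sum_j\frac{q_j(x)q_j(y)}{V_j(o,r)}.
\]
\end{lemma}

\begin{proof}
Number the pages meeting $\Omega$ so that $V_j=V_j(o,r)$ is non-decreasing, and let $\Omega_m=\Omega\setminus\bigcup_{j<m}\Gamma_j$. Summing (\ref{sobolev}) over $j\ge m$ gives the Sobolev inequality for $\pi$ and $\cE$ on $\Omega_m$, with constant $Cr^2V_m^{-2/D}$. By laziness, $\|g\|^2-\|P_{\Omega_m}g\|^2\ge c\,\cE(g)$ for $g$ supported in $\Omega_m$. Nash's argument therefore gives $p_k^{\Omega_m}\le CV_m^{-1}(r^2/k)^{D/2}$ for $k\ge1$. The midpoint of a path from $a$ to $b$ is at distance at least $d(a,b)/2$ from one of its ends, so Lemma \ref{lem:exit} improves this to
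\[
p_k^{\Omega_m}(a,b)\le CV_m^{-1}(r^2/k)^{D/2}e^{-cd(a,b)^2/k}.
\]
Fix $m$ and a time interval $[t,t+k]\subset[0,n]$. Consider the paths $\omega$ from $x$ to $y$ in $\Omega$ that visit $\Gamma_m$ during both $[0,t]$ and $[t+k,n]$, stay in $\Omega_m$ during $[t,t+k]$, and satisfy $d(\omega_t,\omega_{t+k})\ge\rho$. By the Markov property and reversibility, they contribute at most
\begin{equation}\label{pivot}
Cq_m(x)q_m(y)V_m^{-1}(r^2/k)^{D/2}e^{-c\rho^2/k}.
\end{equation}

Call $[t,t']$ \emph{anchored} for $\omega$ if, for some $m$, the path stays in $\Omega_m$ during $[t,t']$ and $\omega_t,\omega_{t'}\in\Gamma_m$. Let $F(t,t')$ be either $t'-t$ or the diameter of $\omega[t,t']$. Then some anchored interval satisfies
\begin{equation}\label{anchor}
F(t,t')\ge2^{-l}F(0,n)-2 .
\end{equation}
Indeed, let $M$ be the maximum of $F$ over anchored intervals. Cut any interval at its first and last visits to the lowest-numbered page it meets. This produces an anchored interval, at most two single steps, and at most two intervals meeting fewer pages. Since $F$ is subadditive, induction gives $F\le(2^j-1)(M+2)$ on intervals meeting $j$ pages. This proves (\ref{anchor}).

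\smallskip\noindent\emph{Case 1: $\delta\le2^{l+2}\sqrt n$.} The exponential factor can be ignored. For $n\ge2^{l+2}$, apply (\ref{anchor}) with $F=t'-t$. Some anchored interval then contains one of the boundedly many intervals $[uk,(u+1)k]$, where $k=\lfloor2^{-l-2}n\rfloor$ and $u$ is an integer. Summing (\ref{pivot}) with $\rho=0$ gives the result. For smaller $n$, choose $j$ with $x\in\Gamma_j$ and use $p^\Omega_n(x,y)\le q_j(y)/\pi(x)\le Cr^Dq_j(y)/V_j$.

\smallskip\noindent\emph{Case 2: $\delta>2^{l+2}\sqrt n$.} By (\ref{anchor}), some anchored interval has a subinterval over which the displacement is at least $2^{-l-1}\delta$. This subinterval is a union of intervals $[uk,(u+1)k]$ with $k\le n$ dyadic, at most two of each length. Over one of them the displacement is at least $c\delta(k/n)^{1/4}$. We sum (\ref{pivot}) over $m,k,u$, and conclude because
\[
\sum_{k\le n\text{ dyadic}}\frac nk\Big(\frac{r^2}k\Big)^{D/2}\exp\Big(-c\frac{\delta^2}n\sqrt{\frac nk}\Big)\le C\Big(\frac{r^2}n\Big)^{D/2}e^{-c'\delta^2/n}.\qedhere
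\]
\end{proof}

\subsection{Lower bounds on retaining graphs}

In this subsection $\Gamma$ is retaining. By Lemma \ref{lem:exit}, there is $K_0\ge1$ such that
\begin{equation}\label{locret}
\sum_{k<n}\bP^x\big(X_k\in\Gamma_i,\ k<\zeta_{B(x,K_0\sqrt n)}\big)\ge\varepsilon n/2,\qquad x\in\Gamma_i .
\end{equation}
For $B=B(o,r)$, the strong Markov property then gives $H_j^B\le Cr^{-2}G_{B(o,3K_0r)}\one_{\Gamma_j}$. By Lemma \ref{lem:occ} and symmetry, for $E\subset\Gamma_i\cap B$,
\begin{equation}\label{Hbounds}
\|H_j^B\|^2\le CV_j(o,r),\qquad\int_EH_j^B\,d\pi\le CV_j(o,r)\Big(\frac{\pi(E)}{V_i(o,r)}\Big)^{2/D}.
\end{equation}

\begin{lemma}\label{lem:near}
If $a,b\in\Gamma_i$, $n\ge1$ and $d_i(a,b)\le\sqrt n$, then
\[
p_n^{B(a,K\sqrt n)}(a,b)\ge c/V_i(a,\sqrt n).
\]
\end{lemma}

\begin{proof}
Bounded $n$ is covered by the controlled and lazy weights, so let $n$ be large. Put $r=\sqrt n$, $V=V_i(a,r)$ and $B=B(a,2K_0r)$. Let $F\subset F'$ be the $d_i$-balls about $a$ of radii $3LK_0r$ and $4LK_0r$, and let $\Omega=B(a,4LK_0r)$.

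\smallskip\noindent\emph{Step 1: reduction to large sets.} By (\ref{locret}), there is $k\in[cn,n/4]$ with $\int_{\Gamma_i}p_k^B(a,\cdot)\,d\pi\ge c$. For small $c'$, the set
\[
E_a=\{z\in\Gamma_i\cap B:p_k^B(a,z)\ge c'/V\}
\]
carries half of this mass. By Lemma \ref{lem:upper} and (\ref{Hbounds}), the mass it carries is at most $C(\pi(E_a)/V)^{2/D}$. Hence $\pi(E_a)\ge cV$. Define $k'$ and $E_b$ from $b$ in the same way, and let $N=n-k-k'\in[n/2,n]$. It suffices to prove $\langle\one_{E_a},P_\Omega^N\one_{E_b}\rangle\ge cV$. Laziness and the spectral theorem give $\|P_\Omega^N-e^{-N(I-P_\Omega)}\|\le C/N$. So it is enough to show
\begin{equation}\label{mix}
\langle\one_{E_a},e^{-N(I-P_\Omega)}\one_{E_b}\rangle\ge cV.
\end{equation}

\smallskip\noindent\emph{Step 2: Moser's logarithmic estimate.} Let $E$ be $E_a$ or $E_b$, let $\lambda=1/N$, and let $w=\lambda G_{\lambda,\Omega}\one_E\le1$. By symmetry and (\ref{locret}), $\int_Fw\,d\pi\ge c\pi(E)$. Thus $w\ge c$ on a fixed fraction of $F$, fractions being measured by $\pi_i$.

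By (\ref{locret}) again, $\psi=\min\{1,Cr^{-2}G_\Omega\one_{F'}\}$ equals $1$ on $F$ if $C$ is large. Lemma \ref{lem:occ} gives $\cE(\psi)+\lambda\|\psi\|^2\le CV/r^2$, and $w>0$ wherever $\psi>0$. Test $(\lambda+I-P_\Omega)w\ge0$ against $\psi^2/w$, using on each edge the identity
\[
(w_1-w_2)\Big(\frac{\psi_1^2}{w_1}-\frac{\psi_2^2}{w_2}\Big)=(\psi_1-\psi_2)^2-w_1w_2\Big(\frac{\psi_1}{w_1}-\frac{\psi_2}{w_2}\Big)^2 .
\]
Since $(w_1-w_2)^2\ge w_1w_2\log^2(w_1/w_2)$, the energy of $\log w$ on the edges of $F$ is at most $CV/r^2$. The Poincar\'e inequality of $\Gamma_i$ bounds the variance of $\log w$ on $F$ by a constant. After decreasing $c$, we have $w\ge c$ on a fraction $0.99$ of $F$.

\smallskip\noindent\emph{Step 3: from time averages to most times.} Let $u(\xi,z)=e^{-\xi N(I-P_\Omega)}\one_E(z)$. This is holomorphic in $\xi$, and $\|u(\xi,\cdot)\|^2\le CV$ for $\operatorname{Re}\xi>0$. By Step 2 and Markov's inequality, for a fraction $0.98$ of the points $z\in F$ the function $f=u(\cdot,z)$ satisfies $0\le f\le1$ on $(0,\infty)$ and
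\[
\int_0^\infty e^{-t}f(t)\,dt=w(z)\ge c,\qquad\iint_{\operatorname{Re}\xi>0}|f(\xi)|^2e^{-|\xi|}\,dA(\xi)\le C .
\]
By Montel's theorem and dominated convergence, the holomorphic functions obeying these bounds form a compact family that does not contain $0$. Hence there is $c_1>0$ such that each of them is at least $c_1$ on a subset of $(0,1)$ of measure $0.99$. Otherwise some limit would vanish on a set of positive measure, and so identically.

Thus the functions $u_a,u_b$ attached to $E_a,E_b$ are each at least $c_1$ on a fraction $0.97$ of $(0,1)\times F$. The left side of (\ref{mix}) equals $\int_0^1\langle u_a(t,\cdot),u_b(1-t,\cdot)\rangle\,dt$, and (\ref{mix}) follows.
\end{proof}

The usual chaining along a geodesic of $\Gamma_i$ now gives
\begin{equation}\label{chain}
p_n^{B(o,Kr)}(a,b)\ge\frac{e^{-Cr^2/n}}{V_i(o,r)},\qquad a,b\in\Gamma_i\cap B(o,r),\quad 2Lr\le n\le r^2 .
\end{equation}
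The probabilities $H_i^B$ put no limit on the time taken to reach $\Gamma_i$. The next proof shortens this time by erasing loops.

\begin{lemma}\label{lem:lower}
If $x,y\in B=B(o,r)$ and $Kr\le N\le r^2$, then
\[
p_N^{B(o,Kr)}(x,y)\ge e^{-Cr^2/N}\sum_i\frac{H_i^B(x)H_i^B(y)}{V_i(o,r)}.
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor N/(6l+3)\rfloor$, which is at least $2Lr$ for large $K$. Write $B^*=B(o,Kr)$, $V_j=V_j(o,r)$ and $q_j(z)=\bP^z(\tau_j\le n,\ \tau_j<\zeta_B)$. Let $\Lambda$ stand for any factor $e^{Cr^2/N}$. Cutting paths at their first and last visits to $\Gamma_j$ and using (\ref{chain}),
\begin{equation}\label{rankone}
q_j(z)q_j(z')/V_j\le\Lambda\,p_{n'}^{B^*}(z,z'),\qquad 3n\le n'\le N .
\end{equation}
By Lemma \ref{lem:upper}, we may write $P_B^n=\sum_jQ_j$, where $0\le Q_j(z,z')\le\Lambda q_j(z)q_j(z')/V_j$. Let $R=\sum_{k\ge0}P_B^{kn}$. Lemma \ref{lem:occ} and (\ref{Hbounds}) give $\langle q_j,Rq_j\rangle\le\Lambda V_j$. By (\ref{rankone}), it follows that $Q_j+Q_jRQ_j\le\Lambda P_{B^*}^{3n}$ as kernels.

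The operator $R$ is the sum of all words in the letters $Q_j$. From a word, split off the block running from its first letter to the last occurrence of that letter, and repeat. This produces at most $l$ blocks. Therefore
\[
R\le\sum_{k=0}^l\Big(\sum_j(Q_j+Q_jRQ_j)\Big)^k\le\Lambda\sum_{k=0}^lP_{B^*}^{3nk}.
\]
The Markov property gives $H_i^B\le Rq_i$. Hence
\[
\frac{H_i^B(x)H_i^B(y)}{V_i}\le\Lambda\sum_{k,k'=0}^l\frac{P_{B^*}^{3nk}q_i(x)\,P_{B^*}^{3nk'}q_i(y)}{V_i}\le\Lambda\,p_N^{B^*}(x,y),
\]
where the last step is (\ref{rankone}) with $n'=N-3n(k+k')$.
\end{proof}

\section{General heat kernel estimates}\label{sec:main}

For $b>0$, define
\[
W(x,y,r)=\sum_{i=1}^l\frac{H_i(x,r)H_i(y,r)}{V_i(x,r)},\qquad
\Phi_b(n,x,y)=\sup_{r\ge\sqrt n+d(x,y)}e^{-br^2/n}\,W(x,y,r).
\]

\begin{theorem}\label{thm:main}
Assume (G1) and (G2).
\begin{enumerate}
\item There are $c,C>0$ such that $p_n(x,y)\le C\Phi_c(n,x,y)$ for all $x,y\in\Gamma$ and $n\ge1$.
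\item The graph $\Gamma$ is retaining if and only if there are $c,C>0$ such that $p_n(x,y)\ge c\,\Phi_C(n,x,y)$ for all $x,y\in\Gamma$ and $n\ge\max\{1,d(x,y)\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:slack}
For functions of $r\ge1$, write $f(r)\asymp g(r)$ if $cg(r/K)\le f(r)\le Cg(Kr)$, with $g=0$ on $(0,1)$. By doubling, each $H_i$ in the theorem may be replaced by a function equivalent to it in this sense. Only the constants change.
\end{remark}

\begin{proof}
(1) Let $r_k=2^k(\sqrt n+d(x,y))$. Sort the paths from $x$ to $y$ by the least $k\ge0$ for which they lie in $B(x,r_k)$. Their diameter is at least $d(x,y)$ if $k=0$, and at least $r_k/2$ otherwise. Since $B(x,r_k)\subset B(y,2r_k)$, Lemma \ref{lem:upper} gives
\[
p_n(x,y)\le C\sum_{k\ge0}(r_k^2/n)^{D/2}e^{-cr_k^2/n}\,W(x,y,2r_k)\le C\Phi_{c/8}(n,x,y).
\]

(2) Suppose $\Gamma$ is retaining, and let $r\ge\sqrt n+d(x,y)$. If $n\ge2Kr$, Lemma \ref{lem:lower} for the ball $B(x,2r)$ gives $p_n(x,y)\ge ce^{-Cr^2/n}W(x,y,r)$. Now let $d(x,y)\le n<2Kr$. The controlled and lazy weights give $p_n(x,y)\ge e^{-Cn}/\pi(x)$. They also give $V_i(x,r)\ge e^{-Cr}\pi(x)$ whenever $H_i(x,r)>0$. As $n+r\le Cr^2/n$, the same bound follows.

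Conversely, assume the lower bound. For $x,y\in\Gamma_i$ with $d_i(x,y)\le\sqrt n$, the choice $r=2\sqrt n$ gives $p_n(x,y)\ge c/V_i(x,\sqrt n)$. Summing over $y$ yields $\bP^x(X_n\in\Gamma_i)\ge c$.
\end{proof}

\section{Criteria in terms of volumes}\label{sec:criteria}

\subsection{Estimates of potentials}

Throughout this section $r\ge1$ and $\lambda=r^{-2}$. For a measure $\sigma$ on $\Gamma_i$ and any $x\in\Gamma$,
\begin{equation}\label{cover}
\sum_s\frac{s^2\,\sigma(B(x,s))}{(1+\lambda s^2)^2V_i(x,s)}\le C\|\sigma\|_{i,r}.
\end{equation}
For $2s\le r$, compare $B(x,s)$ with $B(v,2s)$, where $v$ is a nearest point of $\operatorname{supp}\sigma$. For $2s>r$, covering $\operatorname{supp}\sigma\cap B(x,s)$ by balls of dyadic radius in $(r/2,r]$ gives $\sigma(B(x,s))\le C\|\sigma\|_{i,r}V_i(x,s)/r^2$. This proves (\ref{cover}). It also shows, for $M\ge1$, that the terms with $s>Mr$ contribute at most $CM^{-2}\|\sigma\|_{i,r}$, and that $\|\sigma\|_{i,Mr}\le CM^2\|\sigma\|_{i,r}$.

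For a measure $\sigma$ on $\Gamma$, define its balayage onto $\Gamma_m$ by
\[
\sigma^{[m]}(v)=\sum_z\sigma(z)\,\bE^z\big[(1+\lambda/2)^{-\tau_m};X_{\tau_m}=v\big].
\]
Given $x\in\Omega\subset\Gamma$, write $\Omega(s)=\Omega\cap B(x,s)$ and
\[
h_{m,s}(z)=\bE^z\big[(1+\lambda/2)^{-\tau_m};\tau_m<\zeta_{\Omega(s)}\big],\qquad
k_s(z)=\sum_m\frac{s^2\,h_{m,s}(z)}{(1+\lambda s^2)^2V_m(x,s)}.
\]

\begin{lemma}\label{lem:green}
With this notation:
\begin{enumerate}
\item[(a)] For $0<\eta\le1$, the paths in $\Omega(s)$ of diameter at least $\eta s$ contribute at most $C\eta^{-D-2}k_s(z)$ to $G_\lambda(y,z)$.
\item[(b)] $G_{\lambda,\Omega}(x,z)\le C\sum_sk_s(z)$, and $\sum_s\int k_s\,d\sigma\le C\sum_m\|\sigma^{[m]}\|_{m,r}$.
\item[(c)] If $\Gamma$ is retaining, $\sigma$ is a measure on $\Gamma_i$ and $v\in\Gamma_i$, then $U_i^{4r}\sigma(v)\le CG_{\lambda,B(v,Kr)}\sigma(v)$.
\end{enumerate}
In particular, taking $\Gamma$ to be a single page, $\|\sigma\|_{i,r}\approx\sup G^i_\lambda\sigma$.
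\end{lemma}

\begin{proof}
(a) In Lemma \ref{lem:upper} for $\Omega(s)$, use $q_m(y)\le1$ and $q_m(z)\le(1+\lambda/2)^nh_{m,s}(z)$. Note that
\[
\Big(\frac{1+\lambda/2}{1+\lambda}\Big)^n\le\frac C{(1+\lambda n)^2}\le C\frac{(1+s^2/n)^2}{(1+\lambda s^2)^2}.
\]
It remains to use $\sum_{n\ge1}(s^2/n)^{D/2}(1+s^2/n)^2e^{-c\eta^2s^2/n}\le Cs^2\eta^{-D-2}$.

(b) Sort the non-constant paths from $x$ by the least dyadic $s$ for which they lie in $B(x,s)$, and apply (a) with $\eta=1/2$. Constant paths contribute at most $C/\pi(x)\le Ck_1(x)$. The second bound follows from (\ref{cover}), because $\int h_{m,s}\,d\sigma\le\sigma^{[m]}(B(x,s))$.

(c) Sum Lemma \ref{lem:near} over $L^2s^2\le n<4L^2s^2$ and then over $s\le4r$.
\end{proof}

For a function $f$, let $\cL f$ be the signed measure $(\lambda f+f-Pf)\pi$, so that $\cL=\sum_j\cL^j$. Fix $i$, and put
\[
h(z)=\bE^z(1+\lambda)^{-\tau_i},\qquad\nu_{i,r}=\sum_{j\ne i}\cL^jh .
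\]
This is a non-negative measure on $\Gamma_i\cap\Gamma^{(i)}$, and
\begin{equation}\label{nu}
\cL h=\lambda\pi_i+\nu_{i,r},\qquad G_\lambda\nu_{i,r}\le h\le1,\qquad G_\lambda^{(i)}\nu_{i,r}\le1 .
\end{equation}

\begin{lemma}\label{lem:gauge}
If $\|\nu_{i,r}^{[m]}\|_{m,r}\le A$ for all $i,m$ and all dyadic $r$, then $\Gamma$ is retaining.
\end{lemma}

\begin{proof}
Fix $i$ and $r$, and write $\nu=\nu_{i,r}$. For finite $\Omega$, let $T_\Omega f=G_{\lambda,\Omega}(f\nu)$. By (\ref{nu}), $T_\Omega1\le1$.

\smallskip\noindent\emph{Step 1: contraction in $L^2(\nu)$.} On any weighted graph, Schur's test gives
\[
\int f^2d\nu\le(\sup G_\lambda\nu)\,\big(\cE(f)+\lambda\|f\|^2\big).
\]
Apply this on $\Gamma^{(i)}$, where the supremum is at most $1$, and on $\Gamma_i$, where it is at most $CA$ because $\nu^{[i]}=\nu$. Adding the two energies gives the inequality on $\Gamma$ with constant $\theta=CA/(1+CA)<1$. Hence $T_\Omega$ has norm at most $\theta$ on $L^2(\nu)$, and $w_\Omega=\sum_{n\ge0}T_\Omega^n1$ is finite.

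\smallskip\noindent\emph{Step 2: $w_\Omega\le C$, uniformly in $\Omega$ and $r$.} We use induction on the number of pages meeting $\Omega$, starting from $w_\emptyset=1$. Since $T_\Omega w_\Omega=w_\Omega-1$, a bound $w_\Omega\le C$ implies $T_\Omega^n1\le C(1-1/C)^n$.

Fix $x\in\Omega$, write $w=w_\Omega$, and set
\[
\beta(s)=\int k_s\,d\nu,\qquad J(s)=\int k_sw\,d\nu,\qquad\Theta(t)=1+\sum_{s\ge t}J(s).
\]
By Lemma \ref{lem:green}(b), $\sum_s\beta(s)\le C$ and $w(x)=1+T_\Omega w(x)\le C\Theta(1)$. As $w$ is bounded, $\Theta(t)\to1$ when $t\to\infty$. We will prove that for dyadic $t$,
\begin{equation}\label{gronwall}
J(t)\le C\beta(2t)\,\Theta(2t).
\end{equation}
This gives $\Theta(t)\le(1+C\beta(2t))\Theta(2t)$, so $\Theta(1)\le\exp(C\sum_s\beta(s))\le C$, as required.

Let $t_n=2t-t/(n+1)$. Consider a path in $\Omega$ that starts in $B(x,t_n)$ and leaves $B(x,t_{n+1})$. If $s\ge2t$ is the least dyadic number for which it lies in $B(x,s)$, its diameter is at least $s/(4(n+2)^2)$. By Lemma \ref{lem:green}(a) and the identity $w=1+T_\Omega w$,
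\[
w\le C(n+2)^{2D+4}\Theta(2t)+T_{\Omega(t_{n+1})}w\qquad\text{on }\Omega(t_n).
\]
Write $T=T_{\Omega(2t)}$. Iterating, and using $T^nw\to0$, we obtain
\begin{equation}\label{iterate}
w\le C\Theta(2t)\sum_{n\ge0}(n+2)^{2D+4}\,T^n1\qquad\text{on }\Omega(t).
\end{equation}
Let $\Gamma_m$ be a page meeting $\Omega$, and let $g=h_{m,2t}$. Split $T=T'+T''$ with $T'=T_{\Omega(2t)\setminus\Gamma_m}$. The induction hypothesis gives $(T')^n1\le C\vartheta^n$ for some $\vartheta\in[\theta,1)$. The strong Markov property at $\tau_m$ gives $T''1\le g$. Therefore
\[
T^n1=(T')^n1+\sum_{j<n}T^jT''(T')^{n-1-j}1\le C\vartheta^n+C\sum_{j<n}\vartheta^{n-j}\,T^jg .
\]
By Step 1, $\int g\,T^jg\,d\nu\le\theta^j\int g^2d\nu\le\theta^j\int g\,d\nu$. Hence $\int g\,T^n1\,d\nu\le C(n+1)\vartheta^n\int g\,d\nu$. Summing over $m$ with the weights in $k_{2t}$, and using $k_t\le Ck_{2t}$,
\[
\int k_t\,T^n1\,d\nu\le C(n+1)\vartheta^n\beta(2t).
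\]
Since $k_t$ vanishes off $\Omega(t)$, this and (\ref{iterate}) prove (\ref{gronwall}).

\smallskip\noindent\emph{Step 3: conclusion.} We use the exponential lower bound familiar from Schr\"odinger perturbations; compare \cite{GH}. Letting $\Omega\uparrow\Gamma$ gives a function $w\le C$ with $v:=w-1=G_\lambda(w\nu)\le Ch$. Put $f=he^{-v/h}$, with $f=0$ on components where $h=0$. This is a convex function of $(h,v)$, homogeneous of degree one. By (\ref{nu}), and since $h=1$ on $\Gamma_i$,
\[
\cL f\le e^{-v/h}\big((1+v/h)\cL h-\cL v\big)=e^{-v}(1+v)\lambda\pi_i\le\lambda\pi_i .
\]
As $f$ is bounded, $\lambda G_\lambda\pi_i\ge f\ge c$ on $\Gamma_i$. So for $x\in\Gamma_i$ and every $n$,
\[
c\le\lambda\sum_{k<n}\bP^x(X_k\in\Gamma_i)+(1+\lambda)^{-n}.
\]
For large $n$, choose a dyadic $r$ with $K\le\lambda n\le4K$, where $K$ is a large constant. For bounded $n$ there is nothing to prove.
\end{proof}

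\subsection{Books}

A book is retaining exactly when, at each scale, one measure serves as an approximate equilibrium measure of the spine in all pages at once.

\begin{theorem}\label{thm:book}
A book with spine $S$ satisfying (G1) and (G2) is retaining if and only if there is $A$ with the following property. For every $r\ge1$ there is a measure $\sigma_r$ on $S$ such that
\begin{equation}\label{equil}
1\le\sum_{s\le r}\frac{s^2\,\sigma_r(B(v,s))}{V_j(v,s)}\le A\qquad\text{for all }v\in S,\ 1\le j\le l .
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau_S$ be the hitting time of $S$, let $h(z)=\bE^z(1+\lambda)^{-\tau_S}$, and let $e^j=\cL^jh$. Then $e^j$ is the equilibrium measure of $S$ in $\Gamma_j$: it is carried by $S$, and $G^j_\lambda e^j=h$ on $\Gamma_j$.

\smallskip\noindent\emph{Necessity.} The measure $e=\sum_je^j$ satisfies $G_\lambda e=h\le1$. By Lemma \ref{lem:green}(c),
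\begin{equation}\label{recip}
\|e^i\|_{j,r}\le C\qquad\text{for all }i,j .
\end{equation}
Also $G_\lambda^je\ge1$ on $S$. Lemma \ref{lem:green}(b) for the page $\Gamma_j$ and the tail bound after (\ref{cover}) give $1\le CU_j^{Mr}e+CM^{-2}$ on $S$. For a large constant $M$, a multiple of $e$ therefore serves as $\sigma_{Mr}$. For radii below $M$, take a multiple of $\one_S\pi$.

\smallskip\noindent\emph{Sufficiency.} In a book, $\nu_{i,r}=\sum_{j\ne i}e^j$ is carried by every page, so it equals each of its balayages. By Lemma \ref{lem:gauge}, it suffices to prove (\ref{recip}) for dyadic $r$. Fix $i,j$ and $x\in S$. From now on we work in the page $\Gamma_i$ alone, and we argue as in the classical proof of Wiener's criterion.

Let $\eta>0$ be small and let $M$ be a large power of $2$. Put $r_0=r$. While $r_k\ge1$, let $r_{k+1}$ be the largest $t\in2^{\Z}$ with $t\le r_k/M$ such that
\[
\sum_{t<s\le2r_k}\frac{s^2\,\sigma_{r_k}(B(x,s))}{V_i(x,s)}>\eta .
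\]
It exists by (\ref{equil}). We first show that for some $\theta<1$,
\begin{equation}\label{decay}
U_i^{r_k}e^i\le C\theta^k\quad\text{on }S\cap B(x,2r_k),\qquad\text{whenever }r_k\ge1 .
\end{equation}

Let $k\ge1$. The potential $G^i_{r_k^{-2}}\sigma_{r_k}$ is at most $C$ everywhere. By Lemma \ref{lem:green}(c), it is at least $c\eta$ on $B(x,r_{k+1})$. So $\bE^y(1+r_k^{-2})^{-\tau_S}\ge c\eta$ on that ball. By Lemma \ref{lem:exit}, if $M$ is large, the walk from such a point $y$ hits $S$ before leaving $B'=B(x,r_{k-1}/2)$ with probability at least some $c_0>0$. Let $m_k$ be the maximum of $1-h$ on $\Gamma_i\cap B(x,r_k)$. The Markov property at $\zeta_{B'}$ and Lemma \ref{lem:occ} give
\[
m_{k+1}\le(1-c_0)m_{k-1}+C\lambda r_{k-1}^2,\qquad\lambda r_{k-1}^2\le M^{-2(k-1)}.
\]
Hence $m_k$ decays geometrically. For $v\in S\cap B(x,2r_k)$ and large $M$, Lemma \ref{lem:green}(c) gives
\begin{align*}
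U_i^{r_k}e^i(v)\le CG^i_{\lambda,B'}e^i(v)&=C\big(1-\bE^v[(1+\lambda)^{-\zeta_{B'}}h(X_{\zeta_{B'}})]\big)\\
&\le C(m_{k-1}+\lambda r_{k-1}^2).
\end{align*}
This proves (\ref{decay}) for $k\ge1$. The case $k=0$ follows from $G^i_\lambda e^i\le1$.

Now let $s$ be dyadic with $r_{k+1}<s\le r_k$. Take $\sigma=\sigma_{r_k}$ if $s>Mr_{k+1}$, and $\sigma=\sigma_s$ otherwise. In both cases $U_i^s\sigma\ge1/2$ on $S\cap B(x,s)$. Indeed, in the first case the maximality of $r_{k+1}$ shows that the scales above $s$ contribute at most $C\eta\le1/2$ to $U_i^{r_k}\sigma$ on that set. By Fubini's theorem and (\ref{decay}),
\[
e^i(B(x,s))\le2\int_{B(x,s)}U_i^s\sigma\,de^i\le C\int_{B(x,2s)}U_i^se^i\,d\sigma\le C\theta^k\sigma(B(x,2s)).
\]
Multiply by $s^2/V_j(x,s)$ and sum over $r_{k+1}<s\le r_k$. At most $1+\log_2M$ different measures $\sigma$ occur, so the upper bound in (\ref{equil}) for page $j$ bounds the sum by $C\theta^k$. Summing over $k$ gives $U_j^re^i(x)\le C$.
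\end{proof}

\subsection{Arbitrary gluing patterns}

\begin{theorem}\label{thm:balanced}
Assume (G1) and (G2).
\begin{enumerate}
\item If $\Gamma$ is balanced, then it is retaining, and $\sup G_\lambda\sigma\approx\|\sigma\|_{i,r}$ for every measure $\sigma$ on $\Gamma_i$.
\item Conversely, consider the two-page books obtained by gluing $\Gamma_i$ to $\Gamma_j$ only along a finite non-empty subset of $\Gamma_i\cap\Gamma_j$. If all of them are retaining with the same $\varepsilon$, then $\Gamma$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on $l$, the case $l=1$ being Lemma \ref{lem:green}. Each $\Gamma^{(m)}$ is balanced. Let $\sigma'$ be a measure on $\Gamma_m\cap\Gamma^{(m)}$. Splitting it among the sets $\Gamma_m\cap\Gamma_j$ and using balance and the induction hypothesis,
\begin{equation}\label{transfer}
\|\sigma'\|_{m,r}\approx\sup G_\lambda^{(m)}\sigma' .
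\end{equation}
Let $\sigma$ be a measure on $\Gamma_i$, and let $m\ne i$. The walks on $\Gamma$ and $\Gamma^{(m)}$ agree up to time $\tau_m$. So $\sigma^{[m]}$ is carried by $\Gamma_m\cap\Gamma^{(m)}$, and $G^{(m)}_{\lambda/2}\sigma^{[m]}\le G^{(m)}_{\lambda/2}\sigma\le C\|\sigma\|_{i,r}$. By (\ref{transfer}),
\begin{equation}\label{sweep}
\|\sigma^{[m]}\|_{m,r}\le C\|\sigma\|_{i,r},
\end{equation}
and this is trivial for $m=i$. By (\ref{nu}) and (\ref{transfer}), $\|\nu_{i,r}\|_{i,r}\le C$. Retention now follows from (\ref{sweep}) and Lemma \ref{lem:gauge}. The estimate of $\sup G_\lambda\sigma$ follows from (\ref{sweep}) and Lemma \ref{lem:green}(b),(c).

(2) Write $G=G^i_\lambda$. For finite $E\subset\Gamma_i\cap\Gamma_j$, let $e_E$ be the equilibrium measure of $E$ in $\Gamma_i$. By (\ref{recip}), $G_\lambda^je_E\le C$. Let $\sigma$ be a finitely supported measure on $\Gamma_i\cap\Gamma_j$ with $G\sigma\le1$. Form a random set $E$ by including each $z$ independently with probability $\sigma(z)G(z,z)/2$. Since $Ge_E=1$ on $E$, we have $e_E(z')\le1/G(z',z')$, and so for $z\in E$,
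\[
G(z,z)e_E(z)\ge1-\sum_{z'\in E\setminus\{z\}}\frac{G(z,z')}{G(z',z')}.
\]
Given $z\in E$, the right side has mean at least $1/2$. Thus $\sigma\le4\,\bE e_E$, and $G_\lambda^j\sigma\le4C$. General measures follow by monotone convergence.
\end{proof}

Let $W^{(i)}$ be the function $W$ of the gluing $\Gamma^{(i)}$, let $S_i=\Gamma_i\cap\Gamma^{(i)}$, and put
\[
g_r(x,z)=\sum_{d(x,z)\le s\le r}s^2\,W^{(i)}(x,z,s).
\]

\begin{theorem}\label{thm:recursion}
If $\Gamma$ is balanced and $x\notin\Gamma_i$, then, in the sense of Remark \ref{rem:slack},
\[
H_i(x,r)\asymp\sup\Big\{\sum_{z\in S_i}g_r(x,z)\sigma(z):\ \sigma\text{ a measure on }S_i,\ \|\sigma\|_{i,r}\le1\Big\}.
\]
If moreover $S_i$ is thin in $\Gamma_i$, then $H_i(x,r)\asymp\sum_{z\in S_i}g_r(x,z)\pi(z)$.
\end{theorem}

The right side involves hitting probabilities for only $l-1$ pages, and $H_i=1$ on $\Gamma_i$. Repeated use of the theorem therefore expresses (\ref{general}) through volumes and distances alone.

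\begin{proof}
We first check that $G^{(i)}_{B(x,r)}(x,z)\asymp g_r(x,z)$. For the upper bound, sort paths as in Lemma \ref{lem:green}(b) and sum Lemma \ref{lem:upper} over $n$. For the lower bound, $\Gamma^{(i)}$ is retaining, so we may sum Lemma \ref{lem:lower} for $B(x,2s)$ over $s^2<N\le4s^2$. Bounded $s$ is covered by the controlled weights.

Let $e$ be the equilibrium measure of $S_i\cap B(x,r)$ for the walk on $\Gamma^{(i)}$ killed outside $B(x,Kr)$. Its potential is at most $1$ everywhere, and at least $H_i(x,r)$ at $x$. For large $K$, Lemma \ref{lem:green}(c) and balance give $\|e\|_{i,r}\le C$. This proves the upper bound on $H_i$.

Conversely, let $\|\sigma\|_{i,r}\le C$ and $B=B(x,r)$. By (\ref{transfer}), Lemma \ref{lem:occ} and the identity $G_B=G_{\lambda,B}+\lambda G_BG_{\lambda,B}$ on $\Gamma^{(i)}$, we have $G_B^{(i)}\sigma\le C$. The strong Markov property at $\tau_i$ gives $G_B^{(i)}\sigma(x)\le CH_i(x,r)$, which is the lower bound.

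Finally, $\|\sigma\|_{i,r}\le1$ implies $\sigma\le C\pi$, and in the thin case $c\one_{S_i}\pi$ is admissible.
\end{proof}

\section{Example: The cross}\label{sec:cross}

\begin{cor}\label{cor:cross}
The heat kernel of the cross satisfies (\ref{cross}).
\end{cor}

\begin{proof}
Index the pages by $i=4,5,6$. Conditions (G1) and (G2) are clear. A line is thin in $\Z^i$ for $i\ge4$, so the cross is balanced. We have $H_i(x,r)=0$ for $r<d(x,\Z^i)$. By Theorems \ref{thm:main} and \ref{thm:balanced}, it suffices to show that $H_i(x,r)\le Ch_i(x)$, with the reverse inequality for $r\ge K(1+d(x,\Z^i))$.

Theorem \ref{thm:recursion} for two pages shows that a line at distance $\rho\ge1$ in $\Z^j$, $j\ge4$, is hit with probability comparable to $\rho^{3-j}$, already within radius $K\rho$. This gives the column $h_5$ of (\ref{table}). It also gives all hitting probabilities in $\Z^4\cup\Z^5$ and in $\Z^5\cup\Z^6$, which agree with the corresponding entries of (\ref{table}).

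Now let $\{i,j\}=\{4,6\}$ and $x\notin\Z^i$. For $z$ on the axis $S_i$, these values give
\[
g_\infty(x,z)\approx h_5(x)(1+d(x,z))^{-3}+h_j(x)\,|z|^{-2}(|x|+|z|)^{2-j}.
\]
Summing over $z$,
\[
H_i(x,\infty)\approx h_5(x)(1+d(x,\Z^i))^{-2}+h_j(x)\,|x|^{2-j}.
\]
If $x\in\Z^5$, the first term dominates. If $x\in\Z^j$, then $1+d(x,\Z^i)=|x|$. In both cases the result is comparable to $h_i(x)$, and a fixed proportion of it comes from scales $s\le K(1+d(x,\Z^i))$.
\end{proof}

\section{Further examples}\label{sec:examples}

\begin{example}[Book-like graphs]
Let $\Gamma$ satisfy hypotheses (B1)--(B4) of \cite{DS3}. Take its augmented pages as our pages, sharing the weights of the spine $S$ equally among them. They are Harnack and quasi-isometric to the original pages \cite[Section 2.5]{DS3}, so (B4) gives (G2). By (B3), the walk on each of them visits $S$ a bounded number of times on average. Hence $S$ is thin in every page.

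For any book whose spine is thin in every page, uniform or not, (\ref{general}) holds at all times $n\ge\max\{1,d(x,y)\}$. Theorem \ref{thm:recursion} for two pages gives
\[
H_i(x,r)\asymp\sum_{s\le r}\frac{s^2\,\pi(S\cap B(x,s))}{V_j(x,s)},\qquad x\in\Gamma_j\setminus S,\quad i\ne j .
\]
This replaces the double sum over spine vertices in \cite[Theorem 4.1]{DS3}. For the sparse line $S=\{(2^k,0,\dots,0):k\ge1\}$ of \cite[Example 7.3]{DS3}, let $x$ lie in a page $\Z^m$, $m\ge3$, and put $\delta=1+d(x,S)$ and $|x|=1+d(x,0)$. The formula becomes
\[
H_i(x,r)\asymp\delta^{2-m}\one_{\{r\ge\delta\}}+|x|^{2-m}\log(1+|x|)\one_{\{r\ge|x|\}}.
\]
\end{example}

\begin{example}[Pages of equal dimension]
Glue finitely many copies of $\Z^m$, $m\ge1$, in any pattern satisfying (G2). By Remark \ref{rem:bal} the result is balanced, so (\ref{general}) holds. The gluing sets may be recurrent, may be transient without being uniformly so, and may disconnect the pages. For two pages, $x\in\Gamma_1$, $y\in\Gamma_2$ and $r\ge\max\{1,d(x,y)\}$,
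\[
W(x,y,r)\approx r^{-m}\big(H_2(x,r)+H_1(y,r)\big).
\]
This is a discrete counterpart of the setting of \cite{GI}, with an arbitrary set in place of a surface of revolution.
\end{example}

For books of lattices, these two examples exhaust the possibilities.

\begin{cor}\label{cor:lattice}
Let $\Gamma$ be a book satisfying (G1) and (G2), with $V_i(x,r)\approx r^{D_i}$ for $r\ge1$. The two-sided estimate (\ref{general}) holds if and only if all $D_i$ are equal or
\[
\sup_{v\in S}\sum_ss^{2-D_{\min}}\,\#(S\cap B(v,s))<\infty,\qquad D_{\min}=\min_iD_i .
\]
\end{cor}

\begin{proof}
In either case $\Gamma$ is balanced. Conversely, assume (\ref{equil}) and let $D_j>D_{\min}$. The upper bound in the smallest page gives $\sigma_r(B(v,s))\le Cs^{D_{\min}-2}$ for $s\le r$. So, for a large constant $s_0$, the scales $s>s_0$ contribute at most $1/2$ to the sum in (\ref{equil}) for page $j$. Therefore $\sigma_r(B(v,s_0))\ge c$ for all $v\in S$, and $\#(S\cap B(v,s))\le C\sigma_r(B(v,s+s_0))$. Insert this in the upper bound for the smallest page and let $r\to\infty$.
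\end{proof}

\begin{example}[Instability without retention]\label{ex:unstable}
Let $\Gamma_1$ be the quadrant $\Z_{\ge0}^2$, and let $S$ be its two boundary half-lines. Glue it to $\Gamma_2=\Z^6$ along $S\subset\Z^2\subset\Z^6$, with lazy simple random walk on both pages. This graph is book-like and one page is uniformly $S$-transient. We show that at the origin $o$, for $n\ge2$,
\[
p_n(o,o)\le Cn^{-3}\log^5n,
\]
whereas $p_n(o,o)\ge cn^{-5/2}$ once the diagonals $\{z,z+(1,1)\}$ are added to the quadrant.

With the diagonals, the steps inside the quadrant have correlation $1/2$. Denisov and Wachtel \cite[Example 2 and Theorem 6]{DW} show that such a walk, started well inside the quadrant and killed on leaving it, returns to its starting point at time $n$ with probability asymptotic to $cn^{-1-p}$. Here $p=\pi/\arccos(-1/2)=3/2$. This gives the lower bound.

Without the diagonals, each visit to $S$ is the last with probability at least $c$. Paths with more than $C\log n$ visits therefore contribute $O(n^{-3})$. Every other path from $o$ to $o$ contains an excursion from $S$ of duration $t\ge cn/\log n$. The excursions of duration $t$ from $a$ to $b$ have total weight at most $C|a||b|t^{-3}$, where $|a|=1+d(o,a)$. This follows from the reflection principle in the quadrant and from the on-diagonal bound in $\Z^6$. Hence
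\[
p_n(o,o)\le Cn^{-3}+C\Big(\frac{\log n}n\Big)^3\Big(\bE^o\sum_{k\le n}|X_k|\one_S(X_k)\Big)^2 .
\]
An excursion returns to $S$ at distance at least $\rho$ from its start with probability at most $C/\rho$. This is gambler's ruin in the quadrant, and follows from the Green function bound in $\Z^6$. So the displacement of a completed excursion, truncated at $n$, has mean $O(\log n)$. After any visit to $S$, the number of further visits has bounded mean. The expectation above is therefore $O(\log n)$, which proves the upper bound.
\end{example}

\begin{remark}
The two graphs in Example \ref{ex:unstable} have comparable distances and volumes. So the case of a single uniformly $S$-transient page, raised in \cite{DS3}, admits no general two-sided formula that is insensitive to bounded changes of these data. Two questions are not settled here. One is to find a necessary and sufficient volume criterion for retention when $\Gamma$ is not a book. The other is to treat gluings that distort distances, so that (G2) fails.
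\end{remark}

\end{document}
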